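# "Hybrid" black holes with timelike shells and hollow sources of the Kerr metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Kerr exterior can be glued to a static Weyl vacuum across every rigidly rotating ZAMO surface outside the horizon, for all spins. This answers a question of Frolov and Frolov, who performed the gluing on the horizon itself. The interior can be regular and horizonless, or it can contain a non-rotating distorted black hole of any prescribed Komar mass. In explicit parameter ranges the shell obeys the weak and dominant energy conditions. In particular, every Kerr metric, including the extremal and overspinning ones, is the exact exterior field of a bounded hollow shell obeying the dominant energy condition. We also show that the original null shell violates the null energy condition, and that a different soldering repairs this.

## I. Introduction

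In this paper we construct solutions of the Einstein equations that are exactly Kerr outside a timelike massive shell and are static vacuum inside it. Frolov and Frolov [1] obtained a "hybrid" black hole by joining the Kerr and Weyl metrics along a common horizon, using the null shell formalism of [3]. The horizon is a limit of the rigidly rotating ZAMO surfaces [2], on which observers with zero angular momentum have a constant angular velocity $\omega$. The authors of [1] asked whether the two metrics can also be joined on a timelike surface of this family.

The timelike problem is of a different kind. The horizon has a known position in Weyl coordinates, and its geometry fixes the Weyl potential through a linear problem. The position of a timelike shell is unknown and depends nonlocally on the potential. We solve this free boundary problem without any small parameter.

Let $M>0$ and $a>0$ be the Kerr parameters. Put $r_*=r_+=M+\sqrt{M^2-a^2}$ if $a\le M$, and $r_*=a$ if $a>M$. Let $S$ be the ZAMO surface that meets the axis at the Boyer–Lindquist radius $r_0>r_*$. For $a\le M$ these are all the ZAMO surfaces outside the horizon. Our results are the following.

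1. **Existence.** For every $r_0>r_*$ and every $m\ge0$, the Kerr region outside $S$ can be glued along $S$ to a Weyl vacuum region with smooth boundary. For $m=0$ this region is $\mathbb R\times(\text{ball})$, with no horizon or singularity. For $m>0$ it surrounds a regular non-rotating horizon of Komar mass $m$.
2. **Energy conditions.** Let $m$ be zero or sufficiently small. The shell constructed here obeys the weak energy condition if $r_0\ge5a$. It obeys the dominant energy condition if, in addition, $r_0\ge3M$.
3. **The horizon shell.** For $0<a<M$ the null shell of [1] violates the null energy condition. If the inner surface gravity is normalized to at most half of the outer one, the shell obeys the weak energy condition.

Let us comment on earlier work. De la Cruz and Israel [4] found a shell source of the Kerr metric through third order in the rotation. Hernández-Pastora and Herrera [5] built anisotropic fluid interiors and tested energy inequalities for a table of parameter values with $a\le0.9M$. Danielsson and Giri [6] construct rapidly rotating shells by series and numerical methods. They use a regular vacuum filling of the shell metric as a reference geometry, and their exterior is not Kerr. Vacuum fillings of homogeneous boundary metrics were studied in [7], and the static problem with prescribed boundary mean curvature in [8]. General solderings of Killing horizons were developed in [9, 10], and the third result uses that freedom.

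Sections II and III describe the Kerr and Weyl domains. In Section IV we glue them and study the shell. Section V discusses the results, and two appendices contain technical details. Throughout, $G=c=1$ and the signature is $(-+++)$.

## II. Kerr domain

### A. Kerr metric and ZAMO surfaces

We write the Kerr metric as

$$ds_-^2=-N^2dt^2+R^2(d\phi-w\,dt)^2+\Sigma\Big(\frac{dr^2}{\Delta}+d\theta^2\Big),\tag{1}$$

where

$$x=r^2+a^2,\qquad \Delta=x-2Mr,\qquad \Sigma=r^2+a^2\cos^2\theta,$$

$$P=x^2-a^2\Delta\sin^2\theta=x\Sigma+2Mra^2\sin^2\theta,$$

$$w=\frac{2Mar}{P},\qquad R^2=\frac{P\sin^2\theta}{\Sigma},\qquad N^2=\frac{\Sigma\Delta}{P}=1-\frac{wx}{a}.\tag{2}$$

We denote $\rho=NR=\sqrt\Delta\sin\theta$. For $r>r_*$ one has $r>a$, $r>M$, $\Delta>0$ and $xr^2\le P\le x^2$. Differentiation gives

$$\partial_r\ln w=-\frac{D}{rP},\qquad \partial_\theta\ln w=\frac{2a^2\Delta\sin\theta\cos\theta}{P},\tag{3}$$

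$$D=2r^2x+(r^2-a^2)\Sigma,\qquad r^2(3r^2+a^2)\le D\le x(3r^2-a^2).\tag{4}$$

The surface $S$ is defined by $w=\omega\equiv 2Mar_0/(r_0^2+a^2)^2$. By (3) it is a smooth graph $r(\theta)\ge r_0$, symmetric about the equator, with

$$\frac{dr}{d\theta}=\sqrt\Delta\,\tau,\qquad \tau=\eta\sqrt\Delta\sin\theta\cos\theta,\qquad \eta=\frac{2a^2r}{D}.\tag{5}$$

No other surfaces need be considered. If a gluing identifies the symmetry groups of the two sides, the axial Killing vectors agree, and the static Killing vector is a constant multiple of some $\partial_t+\omega\partial_\phi$. Its orthogonality to $\partial_\phi$ forces $w=\omega$, as in [2].

### B. Induced metric

With $\psi=\phi-\omega t$, the metric on $S$ is static:

$$h=-N^2dt^2+ds^2+R^2d\psi^2 .\tag{6}$$

Here $s\in[0,2L]$ is arc length from the north pole, and a prime will denote $d/ds$. The subscript $e$ marks the equator $s=L$. By (5), $\rho'>0$ for $0\le s<L$.

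Put $k=2Ma/\omega$. On $S$ we have $P=kr$, so that

$$a^2\rho^2=x^2-kr,\qquad N^2=1-2Mx/k .\tag{7}$$

The $r$-derivative of $x^2-kr$ is

$$g=4rx-k\ge x(3r^2-a^2)/r\ge3r^3 .\tag{8}$$

Hence $r$ is a smooth function of $\rho^2$ on $[0,\rho_e^2]$, and so is $u\equiv\ln N$.

Half of the scalar curvature of (6) equals

$$Q=-\frac{\rho''}{\rho}+\frac{u'\rho'}{\rho}-u'^2 .\tag{9}$$

We now show that $Q>0$.

### C. Extrinsic curvature

The outward unit normal to $S$ is

$$\nu=\Lambda^{-1}(\sqrt\Delta\,\partial_r-\tau\partial_\theta),\qquad \Lambda^2=\Sigma(1+\tau^2).$$

The extrinsic curvature has diagonal mixed components $A_t,A_s,A_\psi$. Its only other orthonormal component is the $t\psi$ one, whose magnitude we call $j$. They are

$$A_t=\nu(\ln N),\qquad A_\psi=\nu(\ln R),\qquad j=\frac{R|\nu(w)|}{2N},$$

$$A_s=\nu(\ln\sqrt\Sigma)-\frac{d\tau/d\theta}{\Lambda(1+\tau^2)},$$

where $d/d\theta$ is taken along $S$. From (3)–(5),

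$$\nu(\ln w)=-\frac{\sqrt\Delta\,D(1+\tau^2)}{rP\Lambda},\qquad \nu(\ln\sqrt\Sigma)=\frac{\sqrt\Delta}{\Lambda}\Big[\frac{r(3r^2+a^2)}{D}-\eta\cos^2\theta\Big].$$

Using (2), with $R^2=2Mar\sin^2\theta/(w\Sigma)$, we obtain

$$A_t=\frac{M}{\Sigma\sqrt\Delta\,\Lambda}\Big[\frac{xD(1+\tau^2)}{P}-2r^2\Big],\qquad j=\frac{MaD(1+\tau^2)\sin\theta}{\Sigma P\Lambda},\tag{10}$$

$$A_\psi=\frac{\sqrt\Delta}{r\Lambda}\Big[\frac12+\frac{D(1+\tau^2)}{2P}-\frac{r^2(3r^2+a^2)}{D}\Big].\tag{11}$$

To treat $A_s$, note that

$$\frac{d}{d\theta}\ln(\eta\sqrt\Delta)=\frac{\eta\sin\theta\cos\theta}{r}\Big[\frac32(r^2-a^2)+\Delta\Big(\frac32-\frac{r\,\partial_rD}{D}\Big)\Big].$$

Here $r\,\partial_rD\ge2D$, and $3\eta(r^2-a^2)/(2r)<1$ by (4). It follows that $d\tau/d\theta\le\eta\sqrt\Delta\cos^2\theta$. Therefore

$$A_s\ge\frac{r\sqrt\Delta}{\Lambda D}\,(3r^2+a^2-4a^2\cos^2\theta).\tag{12}$$

Let us introduce the positive quantities

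$$\beta=\frac{r^2-a^2}{x},\qquad \gamma=\frac{\beta}{\Lambda},\qquad n=\sqrt{\frac{\Delta}{x}}<1,\qquad \varepsilon=\frac{\gamma(1-n^2)}{2}=\frac{\gamma Mr}{x}.$$

Inserting $P\le x^2$ and (4) into (10)–(12) gives

$$A_t\ge\frac{\beta M}{\sqrt{\Sigma\Delta}}\ge\frac{\varepsilon}{n},\qquad A_\psi\ge\gamma n\,\frac{r^2+x}{2r\sqrt x}\ge\gamma n,\qquad A_s\ge\frac{\gamma\sqrt\Delta}{r}.\tag{13}$$

The vacuum Gauss equation reads

$$Q=A_s(A_t+A_\psi)+A_tA_\psi+j^2 .\tag{14}$$

Thus **$Q>0$ everywhere on $S$, for every $r_0>r_*$.**

## III. Weyl domain

### A. Metric

The Weyl metric is

$$ds_+^2=-e^{2U}dt^2+e^{-2U}\big[e^{2V}(d\rho^2+dz^2)+\rho^2d\psi^2\big].\tag{15}$$

It is vacuum when $U$ is harmonic in the auxiliary flat space with cylindrical coordinates $(\rho,z,\psi)$ and

$$dV=\rho(U_\rho^2-U_z^2)\,d\rho+2\rho U_\rho U_z\,dz .\tag{16}$$

The axis is regular where $U$ is smooth and $V=0$.

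A black hole is represented by the rod $\rho=0$, $|z|\le m$, with potential

$$U_m=-\frac12\int_{-m}^{m}\frac{d\tilde z}{\sqrt{\rho^2+(z-\tilde z)^2}} .$$

We use the following result of Geroch and Hartle [11]. Suppose that $U-U_m$ is harmonic near the rod and has equal values at its two ends. Then $V$ can be taken to vanish on both parts of the axis, and (15) extends through a regular Killing horizon. The Komar mass of this horizon with respect to $\partial_t$ is $m$. All our potentials are even in $z$, so the condition at the ends holds and $V$ is also even.

### B. The matching equation

We seek a domain $\mathcal D$ of the flat space, symmetric in $z$, whose boundary carries the metric (6). The $tt$ and $\psi\psi$ components require that the boundary curve be $(\rho(s),z(s))$, with the function $\rho(s)$ of Section II, and that $U=u(\rho)$ on it. The unknown is $z(s)$.

On the upper half of the curve write

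$$\rho'=\ell\cos\vartheta,\qquad z'=-\ell\sin\vartheta .$$

The outward flat normal is $(\sin\vartheta,\cos\vartheta)$, and we denote the derivative along it by $\partial_\perp$. The remaining matching condition is

$$\ell=Ne^{-V}.\tag{17}$$

Regard $u(\rho)$ as a smooth function on the solid cylinder $\rho\le\rho_e$. Since $U-u$ vanishes on $\partial\mathcal D$, there we have

$$U_\rho=u_\rho+f\sin\vartheta,\qquad U_z=f\cos\vartheta,\qquad f\equiv\partial_\perp(U-u).$$

Substitute this into (16), with $dz=-\tan\vartheta\,d\rho$. The angle drops out, and along the boundary

$$\frac{dV}{d\rho}=\rho\,(u_\rho^2-f^2).\tag{18}$$

Thus $V=V_0-q$ on the boundary, where $V_0=\int_0^\rho\rho\,u_\rho^2\,d\rho$ is known and

$$q(s)=\int_0^s f^2\rho\rho'\,ds .\tag{19}$$

The unknown part of $V$ is therefore monotonic. This observation is the basis of the construction.

Define $\chi=\rho'e^{V_0}/N$. Regularity at the pole and reflection symmetry give $\chi(0)=1$ and $\chi(L)=0$. By (9),

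$$\chi'=-\rho\,Q\,e^{V_0}/N<0\qquad(0<s\le L).\tag{20}$$

Condition (17) becomes

$$\ell=Ne^{q-V_0},\qquad \cos\vartheta=\chi e^{-q},\qquad z(s)=\int_s^L\ell\sin\vartheta\,ds .\tag{21}$$

### C. Convex trial domains

For a constant $C$, let $\mathcal C$ be the set of Lipschitz functions on $[0,L]$ with

$$q(0)=0,\qquad 0\le q'\le C^2\rho\rho' .$$

This is a compact convex subset of the space of continuous functions. For $q\in\mathcal C$, equations (21) and reflection in $z$ define a domain $\mathcal D_q$.

By (20), $\vartheta$ increases from $0$ to $\pi/2$, so **$\mathcal D_q$ is convex**. Moreover,

$$\vartheta'\sin\vartheta=e^{-q}(\chi q'-\chi')=O(s),\qquad \sin\vartheta\ge\sqrt{1-\chi^2}\ge{\rm const}\cdot s,$$

with a positive constant because $Q(0)>0$. Hence the boundaries are $C^{1,1}$, uniformly on $\mathcal C$. The height $H_q=z(0)$ is at least its value $H_0>0$ for $q=0$, since $\ell\sin\vartheta=(\ell^2-\rho'^2)^{1/2}$ grows with $q$.

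A trial domain may be too short to contain the rod. We therefore fix $0<\delta<H_0$ and temporarily use a rod of half-length

$$m_q=\min(m,\,H_q-\delta).$$

By convexity, $\mathcal D_q$ contains the double cone with base radius $\rho_e$ and vertices $z=\pm(m_q+\delta)$. The distance from the rod to the boundary is then at least

$$d_0=\delta\rho_e\big[\rho_e^2+(m+\delta)^2\big]^{-1/2}.$$

Set $U=u+v+\mathcal G$, where $v$ and $\mathcal G$ vanish on $\partial\mathcal D_q$, $\nabla^2v=-\nabla^2u$, and $\mathcal G-U_{m_q}$ is harmonic. For $m=0$ we have $\mathcal G=0$. Let $F=\max_{\rho\le\rho_e}|\nabla^2u|$. We claim that

$$|\partial_\perp v|\le F\rho_e/\sqrt2,\qquad 0\le\partial_\perp\mathcal G\le4m/d_0^2 .\tag{22}$$

To see this, fix a boundary point and let $d$ be the distance from its tangent plane. The whole domain lies on one side of this plane.

The maximum principle gives $|v|\le F(\rho_e^2-\rho^2)/4$. In the part of the domain with $d<d_1\equiv\rho_e/\sqrt2$, it then gives $|v|\le F(d_1d-d^2/2)$. This proves the first bound.

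Next, $U_{m_q}\le\mathcal G\le0$. In the part with $d\le d_0/2$, the function $\mathcal G$ is harmonic and $|\mathcal G|\le2m/d_0$. Hence $|\mathcal G|\le4md/d_0^2$ there, which proves the second bound.

The bounds (22) do not depend on $q$ or on $C$.

## IV. Gluing the solutions together

### A. Induced geometry

Choose $C=F\rho_e/\sqrt2+4m/d_0^2$. Given $q\in\mathcal C$, construct $\mathcal D_q$, $U$ and $f$, and evaluate the right-hand side of (19). By (22), this defines a map of $\mathcal C$ into itself.

The map is continuous. If $q_i\to q$ uniformly, then $m_{q_i}\to m_q$, and the boundaries converge in $C^1$ with uniform $C^{1,1}$ bounds. The harmonic functions $U-U_{m_{q_i}}$ are uniformly bounded in $C^{1,1/2}$ up to the boundary ([12], Theorems 8.33 and 8.34). By compactness and uniqueness for the Dirichlet problem, their boundary gradients converge uniformly to those of the limiting solution.

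Schauder's theorem now gives a fixed point. For it, (18) and (21) imply (17), so the induced metric is exactly (6). Appendix A shows that the boundary is smooth. This completes the case $m=0$.

### B. Mass of the inner black hole

For $m>0$ we must show that $m_q=m$ when $\delta$ is small enough. Suppose instead that there are fixed points with $m_q=H_q-\delta<m$ for arbitrarily small $\delta$. Then $H_0\le H_q\le m+H_0$. All constants below are independent of $\delta$.

Let $\Gamma$ be the cap $z>0$, $\rho\le\rho_e/2$ of the boundary. Convexity gives $\tan\vartheta\le2H_q/\rho_e$ on $\Gamma$. Hence $e^{-q}\ge\cos\vartheta\ge c_1>0$ there. By (19),

$$\int_\Gamma f^2dA=2\pi\int_0^{\rho_e/2}\frac{f^2\rho\,d\rho}{\cos\vartheta}\le\frac{2\pi|\ln c_1|}{c_1}.$$

Together with the first bound in (22), this shows that $\partial_\perp\mathcal G$ is bounded in $L^2(\Gamma)$.

Let $\Phi$ be the inverse distance from the axis point $z=H_q+\delta$. It is harmonic in $\mathcal D_q$, and Green's formula gives

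$$\oint\Phi\,\partial_\perp\mathcal G\,dA=2\pi\int_{-m_q}^{m_q}\Phi(0,z)\,dz=2\pi\ln\frac{H_q}{\delta}.\tag{23}$$

Outside $\Gamma$ the function $\Phi$ is bounded, while $\partial_\perp\mathcal G$ is nonnegative with total integral $4\pi m_q$. On $\Gamma$ we have $\Phi^2\le(\rho^2+\delta^2)^{-1}$, so $\int_\Gamma\Phi^2dA=O(|\ln\delta|)$. By the Cauchy–Schwarz inequality, the left-hand side of (23) is $O(|\ln\delta|^{1/2})$. The right-hand side grows like $|\ln\delta|$, which is a contradiction.

Thus $m_q=m$ for small $\delta$, and **the first result is proved**.

For $m<H_0/2$ one can simply take $\delta=H_0/2$. Then $m_q=m$ automatically, and

$$|f|\le F\rho_e/\sqrt2+O(m).\tag{24}$$

### C. Massive thin timelike shell

On the Weyl side the outward normal is $\ell\,\partial_\perp$. The extrinsic curvature is diagonal, with components $B_t,B_s,B_\psi$, and

$$B_t=\ell\,(u_\rho\sin\vartheta+f),\qquad T_B\equiv B_t+B_\psi=\frac{\ell\sin\vartheta}{\rho}>0 .\tag{25}$$

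Define

$$T_A=A_t+A_\psi,\qquad \Pi=T_A-T_B,\qquad X=B_s-A_s,\qquad Y=B_\psi-A_\psi .$$

The Israel junction conditions [13] give the surface density, the two pressures and the momentum density in the ZAMO frame:

$$8\pi\sigma=X+Y,\quad 8\pi p_s=\Pi,\quad 8\pi p_\psi=\Pi+Y-X,\quad 8\pi|S_{\hat t\hat\psi}|=j .\tag{26}$$

Two exact relations control these quantities. First, the Gauss equation (14) has the same left-hand side in both domains. Subtraction gives

$$XT_B=A_s\Pi+A_tA_\psi+j^2+B_t^2-B_tT_B .\tag{27}$$

Second, on either side the squared spacetime gradient of $\rho$ equals $\rho'^2+\rho^2T^2$, with $T=T_A$ or $T_B$. Its value is $[\Delta+(M^2-a^2)\sin^2\theta]/\Sigma$ in the Kerr domain and $N^2e^{-2V}$ in the Weyl domain. Using (2), we find

$$T_A^2-T_B^2=E+\frac{1-e^{-2V}}{R^2},\qquad E=\frac{M^2}{\Sigma\Delta}\Big(1-\frac{4a^2r^2}{P}\Big).\tag{28}$$

Now assume that $r_0\ge5a$ and that $m$ is zero or sufficiently small. Appendix B establishes the bounds

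$$j\le0.66\,\varepsilon,\qquad B_t\le0.1\,\varepsilon,\qquad \frac{|1-e^{-2V}|}{R^2}\le0.01\,\varepsilon^2,\tag{29}$$

$$0.84\,\varepsilon^2\le E\le\min\big(A_t^2,\ 1.041\,\varepsilon^2/n^2\big).\tag{30}$$

It follows from (28) that $\Pi>0$ and that

$$T_B^2\ge T_0^2-0.01\,\varepsilon^2,\qquad T_0^2\equiv A_\psi^2+2A_tA_\psi .$$

By (13), $T_0\ge\gamma>2\varepsilon$. Hence $T_B\ge T_0-0.005\,\varepsilon$.

The difference $T_0-A_\psi$ increases with both $A_t$ and $A_\psi$. By (13) it is therefore at least $\gamma(1-n)\ge\varepsilon$. Using $Y=T_B-B_t-A_\psi$ and (27), we obtain

$$Y\ge0.89\,\varepsilon,\qquad X\ge\frac{A_s\Pi+A_tA_\psi}{T_A}-0.1\,\varepsilon .\tag{31}$$

**Weak energy condition.** The projection of a causal vector onto the shell is proportional to $(1,b_s,b_\psi)$, with $b_s^2+b_\psi^2\le1$. Contracting $8\pi S_{ab}$ twice with this vector and using $\Pi>0$ gives at least

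$$X(1-b_\psi^2)+(Y-j)(1+b_\psi^2)\ge-0.1\,\varepsilon+0.23\,\varepsilon>0 .$$

**Dominant energy condition.** It suffices to show that $\sigma\ge\max(|p_s|,|p_\psi|)+2|S_{\hat t\hat\psi}|$. By (26), this amounts to

$$X+Y-\Pi\ge2j,\qquad 2X-\Pi\ge2j,\qquad 2Y+\Pi\ge2j .\tag{32}$$

Let $r_0\ge3M$, so that $n^2>1/3$ and $\gamma>3\varepsilon$. The ratio $A_tA_\psi/T_A$ increases with both of its arguments, and $T_A=\nu(\ln\rho)\le(r-M)/(\sqrt\Delta\Lambda)$. Thus (13), with $\beta\ge12/13$, yields

$$\frac{A_tA_\psi}{T_A}\ge\frac{2n\varepsilon}{1+n^2}\ge0.86\,\varepsilon,\qquad \frac{A_s}{T_A}\ge\beta\,\frac{r-2M}{r-M}\ge0.46 .$$

So $X\ge0.76\,\varepsilon+0.46\,\Pi$. Furthermore,

$$\Pi\le\frac{T_A^2-T_B^2}{2T_B}\le\frac{3.133\,\varepsilon^2}{5.99\,\varepsilon}<0.53\,\varepsilon .$$

The three left-hand sides in (32) are then at least $1.36\,\varepsilon$, $1.47\,\varepsilon$ and $1.78\,\varepsilon$. Since $2j\le1.32\,\varepsilon$, **the second result is proved**.

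### D. Massive thin null shell

We return to the horizon gluing of [1], for $0<a<M$. The normalization of the inner advanced time is free. We use it to give the inner surface gravity an arbitrary value $\kappa_+>0$. In [1] it was set equal to the Kerr value $\kappa_-$.

Let $\Theta_\pm$ be the trace of the transverse extrinsic curvature on a horizon section. Let $\varpi^\pm$ be the rotation one-form, whose components are denoted $\mathcal K^\pm_{1A}$ in [1]. The energy density, pressure and current of the shell are [3, 14]

$$8\pi\mu=\Theta_--\Theta_+,\qquad 8\pi p=\kappa_--\kappa_+,\qquad 8\pi\mathbf J=\varpi^+-\varpi^- .$$

We need two facts from [1]. The first is $\Theta_-<0$. The second is $\varpi^-=\varpi^++\mathbf b$, where $\varpi^+$ is meridional and $\mathbf b$ is azimuthal, axisymmetric and nonzero away from the poles. Both are unaffected by the choice of $\kappa_+$.

On a vacuum Killing horizon whose sections have Gaussian curvature $K$, one has [15]

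$$\kappa\,\Theta={\rm div}\,\varpi+|\varpi|^2-K .$$

The sections on the two sides are isometric, and $\mathbf b$ is divergence free and orthogonal to $\varpi^+$. Hence $\kappa_+\Theta_+=\kappa_-\Theta_--|\mathbf b|^2$, and

$$8\pi\mu=\frac{|\mathbf b|^2+(\kappa_--\kappa_+)|\Theta_-|}{\kappa_+}.\tag{33}$$

At $\kappa_+=\kappa_-$ this differs from the expression for the density printed in [1], which we do not use.

Consider a causal vector transverse to the horizon, normalized to have product $-1$ with the generator. Contracting the stress tensor twice with it gives $\mu-2\mathbf J\cdot\mathbf e+p|\mathbf e|^2$, where $\mathbf e$ is its part tangent to the section. Every $\mathbf e$ occurs for some null vector.

If $\kappa_+=\kappa_-$, then $p=0$ and $\mathbf J\ne0$, so the null energy condition fails whatever the value of $\mu$. If $\kappa_+\le\kappa_-/2$, then $p>0$ and (33) gives $\mu p\ge|\mathbf J|^2$, so the weak energy condition holds. **This proves the third result.**

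## V. Discussion

The question posed in [1] has a positive answer on every ZAMO surface outside the horizon. The mass of the inner black hole is a free parameter, and the black hole may be absent. Since the interior is static, the shell carries all of the angular momentum $Ma$.

The choice $m=0$, $r_0=\max(5a,3M)$ gives a bounded source obeying the dominant energy condition for any Kerr metric. For extremal Kerr its polar radius is $5M$. If $a\le5M/13$, then $r_+\ge5a$, and the weak energy condition holds on every ZAMO surface, however close to the horizon.

The existence proof uses few properties of the Kerr metric. It applies to any smooth reflection-symmetric metric (6) on $\mathbb R\times S^2$ with positive scalar curvature, provided that $\rho'>0$ for $s<L$ and $\ln N$ is a smooth function of $\rho^2$. Every such metric bounds a static vacuum region for each $m\ge0$.

The interior is obtained from a fixed point theorem and not in closed form. We have not proved its uniqueness or stability, and we impose no equation of state on the shell. The constants $5$ and $3$ are sufficient, and we do not claim that they are optimal. The energy conditions for timelike shells with $r_0<5a$, or with a heavy inner black hole, remain open.

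## Appendix A: Smoothness of the boundary

At a fixed point the boundary is $C^{1,1}$, so $f\in C^{0,1/2}$. We show that $f\in C^{l,1/2}$ implies that the boundary is $C^{l+2,1/2}$. Schauder estimates [12] then give $f\in C^{l+1,1/2}$, and smoothness follows by induction.

Away from the poles, extend $q$ evenly across the equator. Then $q'=f^2\rho\rho'$ and $z'=-(\ell^2-\rho'^2)^{1/2}$ on $(0,2L)$, with a positive radicand. The claim follows directly.

Near a pole, regard $z$ as a function of Cartesian coordinates $\mathbf y\in\mathbb R^2$, with $|\mathbf y|=\rho$. Put

$$I=\frac{q}{\rho^2}=\int_0^1 t\,f^2(t\mathbf y)\,dt\in C^{l,1/2}.$$

Equation (21) gives

$$\nabla z=-\mathbf y\,\Psi(\rho^2,I),\qquad \Psi^2=\frac{\chi^{-2}e^{2\rho^2I}-1}{\rho^2}.$$

Near the pole $\chi$ is a smooth function of $\rho^2$, with negative derivative by (20). So $\Psi$ is smooth and positive for $I\ge0$.

The field $\mathbf yI$ is the gradient of a radial solution of the planar Poisson equation with source $f^2$. It therefore belongs to $C^{l+1,1/2}$, and

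$$y_i\partial_jI=\partial_j(y_iI)-\delta_{ij}I\in C^{l,1/2}.$$

The second derivatives of $z$ involve $I$ only through $I$ and $y_i\partial_jI$. Hence $z\in C^{l+2,1/2}$.

## Appendix B: Proof of (29) and (30)

Let $\alpha=a^2/r^2\le1/25$, so that $\beta\ge12/13$.

**Kerr side.** Equations (4) and (5) give $\tau^2\le(1+\alpha)\alpha^2/9<2\cdot10^{-4}$. Therefore

$$\varepsilon\ge\frac{\beta}{(1+\alpha)^{3/2}\sqrt{1+\tau^2}}\,\frac{M}{r^2}\ge0.87\,\frac{M}{r^2}.\tag{B1}$$

Since $D/\Sigma\le3r^2+a^2$ and $P\ge xr^2$, equation (10) gives

$$j/\varepsilon\le\sqrt\alpha\,(3+\alpha)(1+\tau^2)/\beta<0.66 .$$

The bounds on $P$ also give

$$(1-4\alpha)\frac{M^2}{\Sigma\Delta}\le E\le\frac{\beta^2M^2}{\Sigma\Delta}=(1+\alpha)(1+\tau^2)\frac{\varepsilon^2}{n^2}.$$

Together with $\varepsilon^2\le M^2/(\Sigma\Delta)$ and (13), this proves (30).

**Weyl side.** Let $\lambda=-du/d(\rho^2)$. By (7) and (8),

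$$\lambda=\frac{2Ma^2r}{kgN^2}>0 .$$

We have $N\ge N_e$, $r_0\le r\le r_e$ and $\rho_e^2=N_e^2k/r_e$. Hence

$$\lambda\rho_e^2\le\frac{2Ma^2}{3r_0^2r_e}\le\zeta\equiv\frac{2M}{75\,r_e}<0.014,$$

where the last step uses $2Mr<x$. Differentiating once more,

$$\nabla^2u=-4\lambda\Big[1+2\lambda\rho^2-\frac{a^2\rho^2}{g}\Big(\frac{12r^2+4a^2}{g}-\frac1r\Big)\Big].$$

The subtracted term lies between $0$ and $\alpha(1+\alpha)(12+4\alpha)/9<1$. Thus $F\le4\zeta(1+2\zeta)/\rho_e^2$, and $F\rho_e/\sqrt2\le2.91\,\zeta/\rho_e$.

For $m$ zero or sufficiently small, (24) and (18) now give

$$|f|\le\frac{3\zeta}{\rho_e},\qquad -\frac{2\zeta}{\rho_e}\le u_\rho\le0,\qquad |V|\le\frac{9\zeta^2\rho^2}{2\rho_e^2}<0.001 .$$

Also $N\le N_ee^{\zeta}$. Put $W=3\zeta e^{0.015}/R_e$. From (17) and (25),

$$B_t\le W,\qquad \frac{|1-e^{-2V}|}{R^2}\le W^2 .$$

Finally, $R_e\ge r_e\ge r$, so $W\le0.082\,M/r^2$. By (B1) this is less than $0.1\,\varepsilon$, which completes the proof of (29).
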